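# Mass and angular momenta of large Kerr anti-de Sitter black holes in Einstein-Gauss-Bonnet and Lovelock theories at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that Einstein-Gauss-Bonnet and Lovelock theories possess rotating anti-de Sitter black holes in every dimension $D\ge5$, for independent angular velocities below the speed of light and sufficiently high temperature. Neither the couplings nor the rotation need be small. The couplings must obey explicit inequalities which, in Gauss-Bonnet theory with $D\ge7$, admit every positive coupling that has a non-degenerate anti-de Sitter vacuum. The Noether charges of these black holes satisfy the first law. We compute them to next-to-leading order in the temperature, exactly in the couplings and angular velocities.

---

In [1] Deruelle and Morisawa used the superpotential of [2] to assign a mass and angular momenta to rotating anti-de Sitter (AdS) spacetimes in Einstein-Gauss-Bonnet (EGB) theory. Their input was the Kerr-AdS metric of [3], which solves the EGB equations only asymptotically. Having no black hole at hand, they left open the test by the first law that had been carried out in [4] for Einstein's theory. In [5] charges were constructed for general Lovelock theories. In [6] Iyer and Wald had shown how to derive the first law for stationary black holes, provided these exist.

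Existence is the difficult part. Rotating black holes with spherical horizons are known to first order in the rotation [7] and numerically [8]. An exact five-dimensional rotating solution is known at one value of the coupling [9]. For independent angular momenta the thermodynamics has been computed to first order in the coupling [10]. Second order has been reached for equal spins in five asymptotically flat dimensions [11].

In [12] large rotating AdS black holes were described as rigidly rotating fluids, and in [13] the corrections to such fluid equilibria were organized in a formal derivative expansion. In [14] complex metrics were used to construct stationary black holes close to static ones in Einstein's theory.

This Note turns the fluid picture into an existence proof at finite coupling and finite rotation, and then performs the test proposed in [1]. The main new ingredient is a proof that the Lovelock black brane has no stationary zero mode at any real momentum. The gauge fixing and weighted spaces follow [15], and the rescaling and compactness arguments are of the kind used in [16].

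---

Let $D=d+1=n+2\ge5$ and set Newton's constant to one. The Lovelock Lagrangian is

$$L=\sum_{2p<D}\alpha_pL_p,\qquad L_p=2^{-p}\,\delta^{\mu_1\dots\mu_{2p}}_{\nu_1\dots\nu_{2p}}R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2p-1}\nu_{2p}}{}_{\mu_{2p-1}\mu_{2p}},\tag{1}$$

with $\alpha_0=-2\Lambda$, $\alpha_1=1$, $\alpha_2=\alpha$. We write its field equations as $E_{\mu\nu}=G_{\mu\nu}+\Lambda g_{\mu\nu}+\dots=0$ and define

$$W(\psi)=\sum_p\alpha_p\frac{(D-3)!}{(D-2p-1)!}(-\psi)^p=w-\psi+\tilde\alpha\psi^2+\dots\tag{2}$$

In the notation of [1], $w=1/l^2$ and $\tilde\alpha=(D-3)(D-4)\alpha$. We put $\lambda=\tilde\alpha w$.

Static metrics with planar ($\varkappa=0$) or spherical ($\varkappa=1$) symmetry obey $(r^dW(\psi))'=0$ and, where $W'\neq0$, have constant $g_{tt}g_{rr}$. Hence [17]

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Sigma_\varkappa^2,\qquad f=\varkappa+r^2\psi,\qquad W(\psi)=\frac{\mu}{r^d}.\tag{3}$$

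We assume that $w>0$ and that $W$ has a positive root, with $W'<0$ from $0$ up to and including that root. We choose the unit of length so that the root is $\psi=1$; the AdS vacuum then has unit radius. Let $\eta=-W'(1)$. In EGB theory $\eta=\sqrt{1-4\lambda}$.

By *the brane* we mean (3) with $\varkappa=0$ and $\mu=w$, whose horizon is at $r=1$. Our hypothesis is that on the brane

$$Z(r)\equiv-r^{n-1}W'(\psi)\qquad\text{satisfies}\qquad Z'>0,\quad 0<ZZ''<2Z'^2\quad\text{for } r\ge1.\tag{4}$$

These combinations were met by Takahashi and Soda [18] in their study of ghosts and short-wavelength instabilities.

In EGB theory $Z=r^{d-2}\sqrt{1-4\lambda+4\lambda r^{-d}}$. With $x=2d\lambda/[(1-4\lambda)r^d+4\lambda]$, which runs monotonically from $2d\lambda$ to $0$,

$$\begin{aligned}rZ'/Z&=d-2-x,\qquad r^2Z''/Z=(d-2)(d-3)-(d-5)x-x^2,\\ r^2(2Z'^2-ZZ'')/Z^2&=(d-1)(d-2)-3(d-1)x+3x^2.\end{aligned}\tag{5}$$

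Hence (4) holds precisely when

$$-\frac{d-5+\sqrt{5d^2-30d+49}}{4d}<\lambda<\begin{cases}1/8&D=5\\ 1/5&D=6\\ 1/4&D\ge7.\end{cases}\tag{6}$$

For $D=5$ this is $|\lambda|<1/8$. For $D\ge7$ it contains all the positive couplings allowed in [1].

We shall prove the following. The index $i=1,\dots,[d/2]$ labels the planes of rotation.

*Assume (4) and fix $\Omega_*<1$. There is a $T_*$ such that, for all $T\ge T_*$ and $|\Omega_i|\le\Omega_*$, the field equations have an exact black hole solution depending smoothly on $(T,\Omega_i)$. It is asymptotic to global AdS and invariant under $\partial_t$ and the $\partial_{\phi_i}$. It is smooth on and outside a bifurcate Killing horizon with spherical sections, temperature $T$ and generator $K=\partial_t+\sum\Omega_i\partial_{\phi_i}$. Its charges satisfy the first law exactly and are given by (37).*

---

We begin with the equations linearized on the brane. Its Riemannian section is

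$$g_0=du^2+\dot r^2d\tau^2+r^2dx^jdx^j\qquad\text{on }\mathbb R^2\times\mathbb R^n,\tag{7}$$

where a dot is $d/du$ and $\dot r^2=f$. The horizon is the axis $u=0$, and $\tau$ has period $2\pi/\kappa_0$ with $\kappa_0=dw/2$. All tensors below are $\tau$-invariant and may be complex.

The curvature is diagonal in the obvious orthonormal frame. For any such metric, without summation convention,

$$\delta E^a_b=\sum_{c\ne a,b}C_{abc}\,\delta R^{ac}{}_{bc}\quad(a\ne b),\qquad \delta E^a_a=-\sum_{b<c,\ b,c\ne a}C_{abc}\,\delta R^{bc}{}_{bc}.\tag{8}$$

Here $C_{abc}=\sum_p p\,\alpha_pL_{p-1}$, with $L_{p-1}$ formed from the directions other than $a,b,c$. The sectional curvatures of the planes $(jl)$, $(uj)$ or $(\tau j)$, and $(u\tau)$ are $-\psi$, $-f'/2r$ and $-f''/2$. Counting terms gives

$$\begin{gathered}C_1\equiv C_{u\tau j}=\frac{Z}{r^{n-1}},\qquad C_2\equiv C_{ujl}=C_{\tau jl}=\frac{Z'}{(n-1)r^{n-2}},\\ C_3\equiv C_{jlm}=\frac{Z''}{(n-1)(n-2)r^{n-3}}.\end{gathered}\tag{9}$$

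All three tend to $\eta$ at infinity. Condition (4) says that they are positive and that $(n-2)C_1C_3<2(n-1)C_2^2$.

To fix the gauge we introduce

$$\begin{gathered}(\beta h)_\mu=-\nabla^\nu h_{\mu\nu}+\tfrac12\nabla_\mu h^\nu_\nu,\qquad(\beta^*V)_{\mu\nu}=\nabla_{(\mu}V_{\nu)}-\tfrac12g_{\mu\nu}\nabla\!\cdot\!V,\\ \mathcal Ph=\delta E(h)+\eta\,\beta^*\beta h,\qquad\mathcal DV=\nabla^*\nabla V-{\rm Ric}\cdot V,\end{gathered}\tag{10}$$

with $\nabla^*\nabla=-\nabla^\mu\nabla_\mu$. One has $\beta(\pounds_Vg)=-2\,{\rm div}\,\beta^*V=\mathcal DV$. If $\mathsf G$ denotes trace reversal, then as $r\to\infty$

$$\frac2\eta\,\mathsf G^{-1}\mathcal Ph\to\nabla^*\nabla h-2h+2g\,{\rm tr}\,h,\qquad\mathcal D\to\nabla^*\nabla+d.\tag{11}$$

We measure fall-off in orthonormal frames and use the exponent $s=d-2/3$. For $d\ge4$ it satisfies both $2s>d+2$ and $s(d-s)>2$. We need three facts, (A), (B) and (C).

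**(A)** *The operator $\mathcal P$ is uniformly elliptic.*

By $O(2)\times O(n)$ invariance we may take the unit covector $\xi$ in the $(u,x^1)$ plane, with components $\xi_u,\xi_x$. Suppose the symbol of $\mathcal P$ annihilates $h$. Contracting with $\xi$ shows that the symbols of $\beta$ and of $\delta E$ annihilate $h$ separately. It suffices to prove that $h$ is pure gauge, since the condition on $\beta$ then gives $h=0$.

Let $y$ be $\tau$ or an $x$-direction orthogonal to $\xi$. The part of $h$ that is odd under reflection of $y$ has components $h_{yb}=B_b$. By (8), $\sum_cC_{ybc}\xi_c(\xi_cB_b-\xi_bB_c)=0$. Contracting with $\bar B_b$ gives $\xi\wedge B=0$, so this part is pure gauge and vanishes.

Thus $h$ is invariant under all these reflections. Modulo gauge it is diagonal, with entries $0$ along $\xi$, $2\nu$ along the other direction of the plane, $2\theta$ along $\tau$, and $2\sigma$ along the remaining $n-1$ directions. With $\mathcal C=C_1\xi_u^2+C_2\xi_x^2$, the diagonal equations (8) read

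$$\begin{gathered}C_1\theta+(n-1)C_2\sigma=0,\qquad C_1\nu+(n-1)\,\mathcal C\sigma=0,\\ C_2\nu+\mathcal C\theta+(n-2)(C_2\xi_u^2+C_3\xi_x^2)\sigma=0.\end{gathered}\tag{12}$$

They imply $\{nC_1C_2\xi_u^2+[2(n-1)C_2^2-(n-2)C_1C_3]\xi_x^2\}\sigma=0$. Hence $\sigma=\theta=\nu=0$. The argument also holds at $r=\infty$, which gives uniformity.

**(B)** *Let $k\in\mathbb R^n$. A smooth mode proportional to $e^{ik\cdot x}$ vanishes if it obeys $\mathcal DV=0$ with $V=O(r^{1-s})$, or $\mathcal Ph=0$ with $h=O(r^{-s})$.*

By interior elliptic estimates [19], derivatives have the same fall-off as the mode. On the brane

$$R_{uu}=R_{\tau\tau}=-\frac{\dddot r}{\dot r}-n\frac{\ddot r}{r},\qquad R_{jj}\le-\frac{f'}{r}<0.$$

Also $|\nabla V|^2\ge\sum_{a=u,\tau}\big(|\dot V^a|^2+(\ddot r/\dot r)^2|V^a|^2\big)$. Integrating by parts with the measure $\dot r\,r^ndu$, we get

$$\int\bar V\cdot\mathcal DV\ \ge\ \int\Big[\dot r^2\sum_{a=u,\tau}\big|\partial_u(V^a/\dot r)\big|^2+\frac{f'}r\sum_j|V^j|^2\Big].\tag{13}$$

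There are no boundary terms, because $V^u$ and $V^\tau$ vanish on the axis and $2s>d+2$. So $\mathcal DV=0$ and the fall-off give $V=0$.

Now let $\mathcal Ph=0$. The Bianchi identity gives $\mathcal D\beta h=0$, so that $\beta h=0$ and $\delta E=0$. It is enough to show that $h=\pounds_Vg_0$ for a smooth mode $V=O(r^{1-s})$, since then $\mathcal DV=0$.

*Odd perturbations.* Let $y$ be $\tau$ or a direction orthogonal to $k$, and write $g_0=g_\perp+U^2dy^2$. The part of $h$ odd in $y$ is $2U^2dy\,B$, where the one-form $B$ is smooth on the axis. With $\mathcal F=dB$ and $\nabla$ the connection of $g_\perp$, the Kaluza-Klein formula for the curvature gives, up to sign and with no sum,

$$\delta R^{yc}{}_{bc}=\frac{1}{2U^2}\nabla_c(U^3\mathcal F_{bc}).$$

The tensor $C_{ybc}\delta^{bc}_{ef}$ is built from the curvature of $g_\perp$ and is divergence-free by the Bianchi identity. Therefore (8) becomes

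$$\sum_c\nabla_c\big(U^3C_{ybc}\mathcal F_{bc}\big)=0.\tag{14}$$

Multiply by $\bar B_b$ and integrate. The boundary term vanishes on the axis and is $O(r^{d-2s})$ at infinity. Since $C_{ybc}>0$, we find $\mathcal F=0$.

Then $B=d\chi$, with $\chi=B_x/i|k|$ if $k\neq0$ ($x$ being the coordinate along $k$) and $\chi=-\int_u^\infty B_u\,du$ if $k=0$. The vector $V=\chi\partial_y$ has the required fall-off. So all odd parts vanish, and $h$ is invariant under every such reflection.

*Even perturbations, $k\ne0$.* We add to $h$ a Lie derivative so that the perturbed metric becomes

$$e^{2\nu}du^2+e^{2\theta}\dot r^2d\tau^2+e^{2\sigma}r^2dx^jdx^j.\tag{15}$$

This determines $V^x$ algebraically from the traceless part of $h_{jl}$, and then $V^u$ from $ikV^u+r^2\dot V^x=-h_{ux}$. The vector is smooth on the axis, and $\nu,\theta,\sigma=O(r^{2-s})$.

Put $H=f'/2f$. The $(jl)$ component of (8), in axes where $k_jk_l\neq0$, and the $(uj)$ and $(uu)$ components are

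$$\begin{aligned}&\nu+\theta+rZ''\sigma/Z'=0,\\ &Z[\theta'+(H-1/r)\theta-H\nu]+Z'(r\sigma'-\nu)=0,\\ &nf\big[Z(\theta'+rH\sigma'-2H\nu)+Z'(r\sigma'-\nu)\big]=k^2(Z\theta+rZ'\sigma)/r.\end{aligned}\tag{16}$$

Define $X=f(Z\theta+rZ'\sigma)/r$. Eliminate $\nu$ by the first equation, and subtract $nf$ times the second from the third. The system becomes

$$\begin{gathered}X'=p_1\sigma,\qquad(I\sigma)'=(k^2-nf)\,Ip_2X,\\ p_1=\frac{f'(2Z'^2-ZZ'')}{2Z'},\qquad p_2=\frac2{nrff'Z},\qquad\frac{I'}I=\frac{Z''}{Z'}-\frac{2fZ'}{rf'Z}.\end{gathered}\tag{17}$$

Both $p_1$ and $p_2$ are positive for $r>1$. We take $I>0$; it is regular at $r=1$ and behaves as $1/r$ at infinity.

The factor $k^2-nf$ has no definite sign. However (3) implies $(r^3Z\psi')'=0$, and with this identity one checks that

$$X_0=\frac fr+\frac{Zf'}{2rZ'},\qquad\sigma_0=\frac1{rZ'}\tag{18}$$

solves (17) for $k=0$. The function $X_0$ is positive for $r\ge1$. Setting $Y=I(X_0\sigma-\sigma_0X)$, we have $(X/X_0)'=p_1Y/(IX_0^2)$ and $Y'=k^2Ip_2X_0X$. Therefore

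$$\Big({\rm Re}\,\frac{Y\bar X}{X_0}\Big)'=\frac{p_1|Y|^2}{IX_0^2}+k^2Ip_2|X|^2.\tag{19}$$

The quantity in parentheses vanishes at $r=1$, where $X=O(f)$. It also vanishes at infinity, because $X/X_0=O(r^{d-s})$ and $Y=O(r^{2-s})$. Hence $X=Y=0$, and so $\sigma=\theta=\nu=0$.

The original $h$ is thus a Lie derivative. Its components orthogonal to $k$ give $V^u=O(r^{-s})$, and the component of $V$ along $k$ is $O(r^{1-s})$, as required.

*Even perturbations, $k=0$.* Now $h$ already has the form (15). For $r>1$ we remove $\sigma$ by the radial shift $\zeta\partial_r$ with $\zeta=r\sigma$. What remains is tangent to the family (3), up to a rescaling of $\tau$ that the fall-off excludes. So, with $\delta f=\delta\mu\,\partial_\mu f$,

$$\theta=\frac{\delta f+f'\zeta}{2f},\qquad\nu=\zeta'-\theta.$$

Smoothness on the axis requires $\theta$ to be finite and equal to $\nu$ there. The first condition says that $\zeta(1)$ is the displacement $\delta r_+$ of the horizon. The second then reads $\delta[f'(r_+)]=0$. Since $f'(r_+)=dw\,r_+$ and $\mu=wr_+^d$, we get $\zeta(1)=\delta\mu=0$. Hence $h=\pounds_{\zeta\partial_r}g_0$ with a smooth vector field. This proves (B).

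We now curve the brane. Let $\gamma$ range over a compact family of smooth metrics on $S^n$, and replace $dx^jdx^j$ in (7) by $\rho^2\gamma$. We keep the names $g_0,\mathcal P,\mathcal D$ for the resulting objects on $\mathbb R^2\times S^n$. Let $\|h\|_m$ be the Hölder norm $C^{m,1/2}$ of $r^sh$ with respect to $g_0$.

**(C)** *For each $m\ge0$ and large $\rho$, the operator $\mathcal P$ is invertible, and with constants independent of $\rho$ and $\gamma$*

$$\|h\|_{m+2}\le{\rm const}\,\|\mathcal Ph\|_m,\qquad\|V\|_{m+2}\le{\rm const}\,\|\mathcal DV\|_m.\tag{20}$$

*No concentration at infinity.* Consider uniformly elliptic operators $Q$ with uniformly bounded smooth coefficients that tend at infinity to $\nabla^*\nabla+\mathcal U$, with $\mathcal U$ parallel, symmetric and $\ge-2$. The operators in (11) belong to this class. Suppose that $\|h\|_{m+2}=1$ and $\|Qh\|_m\to0$ along a sequence. By the Schauder estimates [19], there are points at which $r^s|h|$ stays bounded below.

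These points cannot escape to $r=\infty$. Otherwise we would obtain in the limit a non-zero solution of $(\nabla^*\nabla+\mathcal U)h=0$ on the hyperbolic half-space, with $|h|/z^s$ bounded, $z$ being the height. Translating, dilating and taking another limit, we may assume that the supremum of $|h|/z^s$ is attained. At that point $\nabla^*\nabla|h|\le2|h|$ and $\nabla^*\nabla z^s=s(d-s)z^s$ give $s(d-s)\le2$, which is false.

*The index.* On a compact base it follows that

$$\|h\|_{m+2}\le{\rm const}\Big(\|Qh\|_m+\sup_{r\le r_1}|h|\Big)$$

for some $r_1$. So $Q$ is semi-Fredholm, and its index is constant under deformations within the class.

The principal symbol of $\mathcal P$ is within $O(\rho^{-2})$ of that of the brane, to which we first deform it. We next replace the coefficients (9) by $C^{1-\epsilon}\eta^\epsilon$, with $0\le\epsilon\le1$. This preserves the inequalities used in (A). Finally we interpolate the lower-order terms linearly, and arrive at $\nabla^*\nabla$ plus a large constant. That operator is invertible by the maximum principle, with $r^{-s}$ as a barrier. Hence $\mathcal P$ has index zero, and so does $\mathcal D$. The same holds on the brane for $x$-independent tensors.

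*Bounded solutions on the brane.* The operator $\mathcal P(k)=e^{-ik\cdot x}\mathcal Pe^{ik\cdot x}$ acts on $x$-independent tensors. It differs from $\mathcal P(0)$ by lower-order terms with decaying coefficients, so it has index zero. By (B) it is invertible, and its inverse is smooth in $k$.

Let $h$ solve $\mathcal Ph=0$ with $r^s|h|$ bounded, and let $\varphi(k)$ be a test function. Convolve the equation in $x$ with the inverse Fourier transform of $\varphi\,\mathcal P(k)^{-1}$, which is an operator-valued Schwartz function. This gives $\check\varphi*h=0$. Since $\varphi$ is arbitrary, $h=0$. The same argument applies to $\mathcal D$.

*Conclusion.* If (20) failed along a sequence $\rho\to\infty$, the points found above would stay at bounded $r$. The limit would be a non-zero solution on the brane with $r^s|h|$ bounded, which we have just excluded. Together with the index, this proves (C).

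---

We now construct the black holes. Let $d\Sigma^2$ be the unit metric on $S^n$, $v=\sum\Omega_i\partial_{\phi_i}$ and $N^2=1-|v|^2>0$. In coordinates that rotate with $v$, the conformal boundary of AdS carries the metric

$$N^{-2}(-dt^2+d\Sigma^2)=-(dt+A)^2+\gamma,\qquad A=-\frac{v^\flat}{N^2},\qquad\gamma=\frac{d\Sigma^2}{N^2}+A^2,\tag{21}$$

where the left side is written in the non-rotating coordinates. In the rotating ones $K=\partial_t$. Put $F=dA$ and

$$\rho=\frac{4\pi T}{dw},\qquad\tau=i\rho t,\qquad\mathsf g=(d\tau+i\rho A)^2+\rho^2\gamma.\tag{22}$$

The one-form $A$ is not small, but it can be absorbed. From now on a $\tau$-invariant tensor on $\mathbb R^2\times S^n$ stands for the tensor obtained from it by the substitution $d\tau\to d\tau+i\rho A$. In the coordinates $y_\pm=ue^{\pm i\kappa_0\tau}$ this is $dy_\pm\to dy_\pm\mp\kappa_0\rho\,y_\pm A$, which is smooth on the axis.

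For a real connection a gauge transformation is a translation of $\tau$, so $E$, $\beta$ and $\nabla$ can be evaluated at each point in the radial gauge centred there. They therefore depend on the connection only through its curvature and the derivatives of that curvature, and do so polynomially. The same expressions hold for $i\rho A$.

In the metric $\rho^2\gamma$, the form $\rho F$ is of order $\rho^{-1}$ and the curvature is of order $\rho^{-2}$. Each derivative brings a further $\rho^{-1}$. In the frame of $g_0$, the form $\rho F$ is multiplied by the bounded factor $\dot r/r^2$. So the substitution changes our operators by $O(\rho^{-1})$ in norm.

Let $z={\rm const}\cdot e^{-u}$, normalized so that $rz$ and $\dot rz$ are $1+O(z^d)$. Let $\mathsf S$ be the Schouten tensor of $\mathsf g$, and let $\chi(u)$ be a cut-off equal to $0$ near the axis and to $1$ for large $u$. Define

$$\bar g=z^{-2}(dz^2+\mathsf g)-\mathsf S+\tfrac14z^2\mathsf S^2,\qquad g_1=g_0+\chi\,\big(-\mathsf S+\tfrac14z^2\mathsf S^2\big).\tag{23}$$

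Since $\mathsf g$ is conformally flat, $\bar g$ has constant curvature $-1$ [20]. It is global AdS near infinity, in the Fefferman-Graham coordinates of the boundary metric $\mathsf g$. Moreover $g_1-\bar g=O(r^{-d})$.

The frame components of $E(g_1)$ are smooth functions of $u$ and of the local invariants $\rho F$, ${\rm Riem}(\rho^2\gamma)$ and their derivatives. For large $u$ we may subtract $E(\bar g)=0$. The difference is $O(r^{-d})$, together with its derivatives, whatever the values of the invariants. It vanishes when the invariants do, because $g_1$ is then the brane.

There is no term linear in $\rho F$, since no $O(n)$-covariant map sends two-forms to scalars, vectors or symmetric tensors. Hence, in every norm $\|\cdot\|_m$,

$$E(g_1)=\mathcal E_2+O(\rho^{-3}),\qquad\mathcal E_2=O(\rho^{-2}),\tag{24}$$

where $\mathcal E_2$ is a universal linear expression in the curvature of $\gamma$, $\nabla F$ and $F\otimes F$.

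We look for $g=g_1+h$ such that

$$E(g)+\eta\,\beta_g^*V=0,\qquad V\equiv\beta_{g_1}h.\tag{25}$$

The linearization at $h=0$ is $\mathcal P+O(\rho^{-1})$. The remainder is quadratic in $h$, with Lipschitz bounds uniform in $\rho$. By (C), (24) and the contraction principle, (25) has for large $\rho$ a unique solution in a small ball $\|h\|_4\le{\rm const}$, and it is $O(\rho^{-2})$. By elliptic regularity the same estimate holds in all the norms.

The divergence of (25) is $\mathcal D_gV=0$, and $\mathcal D_g=\mathcal D+O(\rho^{-1})$. So (20) gives $V=0$, and therefore $E(g)=0$.

It remains to return to Lorentzian signature. By uniqueness, $h$ is invariant under the $\partial_{\phi_i}$, and under complex conjugation combined with $\tau\to-\tau$. Near the axis (25) is an analytic elliptic system, so $h$ is analytic there [19]. Its power series in $y_\pm$ has real coefficients.

Setting $\tau=i\rho t$ thus gives a real solution, for which $y_\pm=ue^{\mp\kappa_0\rho t}$ are Kruskal coordinates. It is analytic across $y_+y_-=0$. The vector $K$ is $\kappa_0\rho=2\pi T$ times the boost generator in these coordinates, so $y_+y_-=0$ is a bifurcate Killing horizon of temperature $T$.

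In the exterior the solution is uniformly close to $du^2-\rho^2f(dt+A)^2+\rho^2r^2\gamma$. Hence $K$ is timelike there, and every point is joined to infinity by timelike curves. Since $f\le r^2$ and $|A|_\gamma=|v|\le\Omega_*$, the coordinate $t$ is a time function. Finally $g-\bar g=O(r^{-s})$. This establishes the existence of the black holes.

We shall need one refinement. Applying the brane operator $\mathcal P(0)^{-1}$ at each point of the sphere defines, by $O(n)$ covariance, a tensor $h_2$. Its derivatives along the sphere cost a factor $\rho^{-1}$, so it solves (25) up to $O(\rho^{-3})$. Then (20) gives

$$h=h_2+O(\rho^{-3}),\qquad h_2=-\mathcal P(0)^{-1}\mathcal E_2.\tag{26}$$

The solution is smooth in the parameters by the implicit function theorem. The operations $\rho\partial_\rho$ and $\partial/\partial\Omega_i$ do not change the orders of the invariants, and the differentiated equations are again controlled by (20). So these estimates, and the expansions below, may be differentiated.

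---

We turn to the charges. Let $\Pi^{\mu\nu\alpha\beta}=\partial L/\partial R_{\mu\nu\alpha\beta}$ and $\Delta^\gamma_{\alpha\beta}=\Gamma^\gamma_{\alpha\beta}-\overline\Gamma{}^\gamma_{\alpha\beta}$. A hat denotes a density and an overline the value on global AdS. For a Killing vector $\xi$ of AdS we take

$$-8\pi\hat J^{\mu\nu}=\hat\Pi^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta-\overline{\hat\Pi^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta}+2\,\xi^{[\mu}\hat\Pi^{\nu]\alpha\beta}{}_\gamma\Delta^\gamma_{\alpha\beta}.\tag{27}$$

The mass $M$ and the angular momenta $J_i$ are the integrals of $\hat J^{01}$ over the sphere at infinity, for $\xi=\partial_t$ and $\xi=-\partial_{\phi_i}$ in the non-rotating frame.

Terms quadratic in $g-\bar g$ contribute $O(r^{d-2s})$ to these integrals and drop out. In EGB theory, (27) is the superpotential of [1,2] except for their term $Q\Delta$. That term is quadratic, because their tensor $Q$ vanishes on AdS. Our charges are therefore those of [1].

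The Iyer-Wald form of the theory is

$$-8\pi\hat{\mathcal K}^{\mu\nu}=\delta\big(\hat\Pi^{\mu\nu\alpha\beta}\nabla_\alpha\xi_\beta\big)+2\,\xi^{[\mu}\hat\Pi^{\nu]\alpha\beta}{}_\gamma\,\delta\Gamma^\gamma_{\alpha\beta}.\tag{28}$$

We use two of its properties [6].

1. If $g$ is a solution with Killing vector $\xi$, the divergence of $\mathcal K^{\mu\nu}$ is a theory-independent multiple of $\delta E^\mu_\nu\xi^\nu$.
2. For $\xi=K$, its flux through the bifurcation surface is $T\delta S$, where $S=\frac14\oint\sum_pp\,\alpha_pL_{p-1}$ is evaluated on the induced metric.

The linear part of (27) is (28) evaluated on AdS with $\delta g=g-\bar g$. By the field equations its divergence is quadratic, hence integrable, so $M$ and $J_i$ are finite. On AdS, $\delta E$ is $\eta$ times its Einstein value. Extending $\delta g$ smoothly to the interior and applying Stokes' theorem, we see that the charges are $\eta$ times the Einstein charges of the asymptotic field, as expected from [1,5].

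Now differentiate the family with respect to a parameter. We do so at fixed Kruskal coordinates near the horizon and at fixed global AdS coordinates near infinity. The two prescriptions differ by a Lie derivative, which we cut off in between. The resulting $\delta g$ solves the linearized equations and is smooth at the bifurcation surface.

The passage to global coordinates is smooth up to $z=0$. On the slice $t=0$ it varies with the parameters by a vector field that is bounded, with its derivatives, in the AdS frame. Hence $\delta g=O(r^{-s})$.

The variation of (27) differs from (28) only by a term $\delta\hat\Pi\,\Delta$, which drops out at infinity. Equating the fluxes of (28) for $\xi=K$ at the two ends of the slice gives

$$dM=T\,dS+\sum_i\Omega_i\,dJ_i.\tag{29}$$

---

We can now compute the charges. Let $\mathcal V$ be the volume of the unit $n$-sphere, and put $\Xi_i=1-\Omega_i^2$, $\Xi=\prod\Xi_i$ and $\Omega^2=\sum\Omega_i^2$.

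The only $O(n)$ scalars in the curvature of $\gamma$, $\nabla F$ and $F\otimes F$ are the scalar curvature $\mathcal R$ and $F^2=F_{jl}F^{jl}$. So (26) implies

$$S=\frac{\rho^n}4\oint d{\rm vol}_\gamma\Big[1+\frac{b_1\mathcal R+b_2F^2}{\rho^2}+O(\rho^{-3})\Big],\tag{30}$$

with constants $b_1,b_2$ that depend only on the theory.

The volume element of $\gamma$ is $N^{-d}d\Sigma$. On the unit sphere of $\mathbb R^d$ we have $N^2=x\cdot\mathsf Qx$, where $\mathsf Q$ has the double eigenvalues $\Xi_i$, and also $1$ if $d$ is odd. Hence ${\rm vol}(\gamma)=\mathcal V(\det\mathsf Q)^{-1/2}=\mathcal V/\Xi$.

Denote averages in this measure by brackets, and let $\nabla$ refer to the round sphere. Differentiating the volume with respect to $\mathsf Q$ gives

$$\langle N^2+|\nabla N|^2\rangle=\big\langle|\mathsf Qx|^2/N^2\big\rangle=1-2\Omega^2/d.$$

An integration by parts gives $\langle N\nabla^2N\rangle=(d-1)\langle|\nabla N|^2\rangle$. Computing ${\rm Ric}(K,K)$ and the scalar curvature from both sides of (21), we find

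$$\begin{aligned}\tfrac14F^2&=(d-2)(1-N^2)+|\nabla N|^2-N\nabla^2N,\\ \mathcal R+\tfrac14F^2&=(d-1)\big[(d-2)N^2+2N\nabla^2N-d|\nabla N|^2\big].\end{aligned}\tag{31}$$

We thus recover the averages known from [13]:

$$\langle F^2\rangle=\frac{8(d-2)}d\,\Omega^2,\qquad\langle\mathcal R\rangle=(d-2)(d-1-2\Omega^2).\tag{32}$$

By (29), the potential $G=M-TS-\sum\Omega_iJ_i$ satisfies $dG=-S\,dT-\sum J_i\,d\Omega_i$. Integrating (30) from $T_*$, where $G$ is a smooth function of the $\Omega_i$, we get

$$G=-\frac{\mathcal V}{16\pi\Xi}\big(w\rho^d-\mathcal B\rho^{d-2}\big)+O(\rho^{d-3}),\qquad\mathcal B=\mathcal B_0+\mathcal B_1\Omega^2.\tag{33}$$

The two constants can be read off at slow rotation.

At $\Omega_i=0$, uniqueness makes our solution static and spherically symmetric, so it is (3) with $\varkappa=1$. From $\mu=r_+^dW(-1/r_+^2)$ and $4\pi T=f'(r_+)$,

$$r_+=\rho-\frac{d-2-2d\lambda}{dw\rho}+O(\rho^{-3}),\qquad S=\frac{\mathcal V}4r_+^n\Big[1+\frac{2\alpha n(n-1)}{r_+^2}+O(r_+^{-4})\Big].\tag{34}$$

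Comparison with $S=-\partial_TG$ gives $\mathcal B_0=(d-1)q$, where $q\equiv1-2d(d-2)\alpha w$.

The construction is $O(d)$-covariant in $v$, and $v\to-v$ is time reversal. The term linear in $\Omega_i$ is therefore $-2r^2\omega(r)\mu_i^2\,d\phi_i\,dt$, where $\mu_i$ is the direction cosine, $\omega(\infty)=0$ and $\omega(r_+)=\Omega_i$.

Equation (14) with $y=\phi_i$ gives $(r^{d+1}W'(\psi)\,\omega')'=0$. Hence $\omega=a(1-\psi)$, as in [7], with $a=\Omega_i/(1+r_+^{-2})$. Its tail is that of Kerr-AdS with $2m=\mu/\eta$, whose Einstein angular momentum is $ma\mathcal V/4\pi$ [4]. So, to first order in $\Omega_i$,

$$J_i=\frac{\mathcal V\Omega_i}{8\pi}\frac\mu{1+r_+^{-2}}=\frac{\mathcal V\Omega_i}{8\pi}\Big\{w\rho^d-[(d-3)q+w]\rho^{d-2}+O(\rho^{d-4})\Big\}.\tag{35}$$

Comparison with $J_i=-\partial G/\partial\Omega_i$ gives $\mathcal B_0+\mathcal B_1=(d-3)q+w$. Thus

$$\mathcal B=(d-1)q+(w-2q)\,\Omega^2.\tag{36}$$

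The mass, angular momenta and entropy follow from (33), with $\rho=4\pi T/dw$:

$$\begin{aligned}M&=\frac{\mathcal V}{16\pi\Xi}\Big[\Big(d-1+2\sum_i\frac{\Omega_i^2}{\Xi_i}\Big)\big(w\rho^d-\mathcal B\rho^{d-2}\big)+2(d-1)q\,\rho^{d-2}\Big]+O(\rho^{d-3}),\\ J_i&=\frac{\mathcal V\,\Omega_i}{8\pi\Xi}\Big[\frac{w\rho^d-\mathcal B\rho^{d-2}}{\Xi_i}+(2q-w)\rho^{d-2}\Big]+O(\rho^{d-3}),\\ S&=\frac{\mathcal V}{4\Xi}\Big[\rho^{d-1}-\frac{(d-2)\mathcal B}{dw}\rho^{d-3}\Big]+O(\rho^{d-4}).\end{aligned}\tag{37}$$

The errors are uniform for $|\Omega_i|\le\Omega_*$. To this order the couplings $\alpha_p$ with $p\ge3$ enter only through the AdS radius, which is our unit of length.

At leading order, (37) coincides with the expressions of [1], which read in our notation

$$M=\frac{\eta\,m\mathcal V}{8\pi\prod_j(1-a_j^2)}\Big(d-1+2\sum_i\frac{a_i^2}{1-a_i^2}\Big),\qquad J_i=\frac{\eta\,m\mathcal V}{4\pi\prod_j(1-a_j^2)}\,\frac{a_i}{1-a_i^2},\tag{38}$$

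upon setting $a_i=\Omega_i$ and $2\eta m=w\rho^d$.

In fact the values (38) are attained exactly. With $e_i=2a_i/(1-a_i^2)$ they give $J_i/M=e_i/\Phi$, where $\Phi=d-1+\sum_i(\sqrt{1+e_i^2}-1)$. One has

$$\Phi-\sum_i e_i\,\partial\Phi/\partial e_i=d-1-[d/2]+\sum_i(1+e_i^2)^{-1/2}>0.$$

So this map has positive Jacobian and is monotonic along rays, on which it tends to $e_i/\sum|e_j|$. Hence (38) is a diffeomorphism from $\{m>0,\ |a_i|<1\}$ onto the cone $\sum|J_i|<M$. After rescaling, the exact charges converge to it in $C^1$ on compact sets as $T\to\infty$. The inverse function theorem then gives:

*Under (4), for each $\epsilon>0$, all values $(M,J_i)$ with $\sum|J_i|\le(1-\epsilon)M$ and $M$ large enough are the charges of an exact rotating black hole. In particular this holds for (38), with any $|a_i|<1$ and all sufficiently large $m$.*

The results agree with the known limits. In Einstein's theory $w=q=1$ and $\mathcal B=d-1-\Omega^2$, which is the expansion of the exact Kerr-AdS free energy of [4].

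In five-dimensional EGB theory $w=1-2\alpha$, and the part of (33) linear in $\alpha$ is

$$-\frac{\pi\alpha}{4\Xi}\Big[3(\pi T)^4+(18-13\,\Omega^2)(\pi T)^2\Big].$$

To that order the theory is equivalent to $1-12\alpha$ times Einstein's, plus $\alpha$ times the square of the Weyl tensor. Expanding eq. (28) of Lu and Lü [10] at high temperature gives the same expression. This is an independent check, since $\mathcal B_1$ was fixed at linear order in the rotation.

The charges of [1] thus pass the test of the first law, on black holes with finite coupling and finite rotation. The proof gives neither the metric in closed form nor an explicit value of $T_*$, and it does not address dynamical stability. It remains to follow these solutions down to low temperature, and to decide what happens for couplings that violate (4), where the stationary equations on the brane cease to be elliptic.
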